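\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Shock-free subsonic pockets]{Stability of shock-free transonic flows with subsonic pockets for the two-dimensional steady Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Morawetz, a smooth transonic flow with a supersonic pocket is destroyed by arbitrarily small changes of the wall. We show that a subsonic pocket in a supersonic stream can survive all such changes. For the steady full Euler equations in a plane nozzle with solid walls, we prove that a smooth flow persists under small perturbations of both walls and of the incoming flow, provided that its Mach number increases away from the wall along the sonic line and its linearization is nondegenerate. We verify nondegeneracy for flows that just reach the speed of sound, and for every irrotational pocket whose Mach triangle lies in the nozzle and across which the wall turns by less than an explicit angle, about $28.6^\circ$ for air. It follows that a uniform supersonic stream becomes subsonic, and supersonic again, without a shock in an open set of nozzles. With vorticity, we construct stable flows with arbitrarily many pockets of arbitrary depth. The main tool is an estimate without loss of derivatives up to the points where the sonic line meets the wall.
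\end{abstract}
\maketitle

\section{Introduction}

This paper deals with smooth transonic solutions of the steady Euler system in the plane,
\begin{equation}\label{euler}
\left\{\begin{aligned}
&(\rho u)_x+(\rho v)_y=0,\\
&(\rho u^2+p)_x+(\rho uv)_y=0,\\
&(\rho uv)_x+(\rho v^2+p)_y=0,\\
&(\rho uB)_x+(\rho vB)_y=0.
\end{aligned}\right.
\end{equation}
The unknown $U=(u,v,p,\rho)$ consists of the velocity, the pressure and the density. The gas is polytropic with exponent $\gamma>1$. The speed, Bernoulli function, entropy, sound speed and Mach number are
\[
q=\sqrt{u^2+v^2},\quad B=\frac{q^2}2+\frac{\gamma p}{(\gamma-1)\rho},\quad S=\log\frac p{\rho^\gamma},\quad c=\sqrt{\frac{\gamma p}\rho},\quad M=\frac qc .
\]
In a smooth flow, $B$ and $S$ are constant on streamlines. The other two equations are elliptic for $M<1$ and hyperbolic for $M>1$.

A classical question is whether a gas can cross the speed of sound without a shock, and continue to do so when the walls are slightly changed; see \cite{Bers,CF}. For a supersonic pocket on a profile in a subsonic stream, Morawetz \cite{Mor} showed that the answer is no. We refer to \cite{GQ} for a survey, and to \cite{HL} for Frankl's problem, in which part of the profile is left free.

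The known positive results concern other geometries. For flows that accelerate through a sonic line spanning the channel, Kuz'min \cite{Kuz1,Kuz2} solved a nonlinear perturbation problem, and Wang and Xin \cite{WX} constructed such flows in de Laval nozzles with flat throats. Accelerating flows for related models were treated in \cite{BDX,WeX1,WeX2,YH}. Spiral flows in an annulus, whose sonic line does not meet the boundary, were studied by Weng, Xin and Yuan \cite{WXY}. Weng and Yang \cite{WY} recently treated the accelerating spiral flows in three dimensions. Huang, Kuang, Wang and Xiang \cite{HKWX} proved the stability of a subsonic and a supersonic stream separated by a contact discontinuity, a configuration without sonic points. Smooth subsonic wall layers under a supersonic stream were analysed at the linear level by Lighthill \cite{Lig}.

In this paper we study the configuration opposite to that of Morawetz. The gas enters and leaves a nozzle supersonically, and is subsonic in pockets attached to the lower wall. We ask whether such a flow can be structurally stable when only the physical conditions are imposed, namely the incoming flow and the slip condition on both walls. We prove that it can. To our knowledge, this is the first structural stability theorem for a smooth transonic flow with a closed pocket on a solid wall. The streamlines that enter the pocket cross the sonic line once decelerating and once accelerating. Neither the pocket nor the vorticity has to be small.

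Mathematically, the problem near a pocket is a quasilinear version of Tricomi's problem \cite{Tri} with an unknown sonic line. The main difficulty lies at the points where this line meets the wall. A nonlinear iteration needs high regularity there, while the multipliers for accelerating flows need a sign of the acceleration that fails at the upstream end of the pocket. We use instead the growth of $M$ across the streamlines. The corresponding multiplier produces a negative term on the subsonic part of the wall. We remove this term by decomposing in the frequency $k$ along the streamlines and switching the multiplier off in a layer of thickness comparable to $k^{-2/3}$. The control lost in this layer is recovered from the equation.

Several ingredients are classical. The transversal multiplier with a lower order correction goes back to Morawetz's work on wave equations \cite{Mor2}. The scale $k^{-2/3}$ is that of grazing rays \cite{Mel,Tay}. The passage from estimates to solutions follows Friedrichs \cite{Fri}, and our uniqueness proof for irrotational pockets uses Frankl's integral inequality \cite{Fra,Pro}.

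The plan of the paper is as follows. Section 2 states the problem and the results, and Section 3 rewrites the problem in Lagrangian coordinates. Section 4 contains the basic estimate. The linear and nonlinear problems are solved in Sections 5 and 6. In Section 7 we prove the criteria for nondegeneracy, and in Section 8 we construct stable flows with pockets.

\section{The Problem and the Main Results}

For $g_\pm\in C^\infty([0,L])$ with $g_-<g_+$, let
\[
\Omega=\{0<x<L,\ g_-(x)<y<g_+(x)\},\qquad \Gamma_\pm=\{y=g_\pm(x),\ 0\le x\le L\}.
\]
By a \emph{flow} we mean a solution $U\in C^\infty(\overline\Omega)$ of \eqref{euler} with $u,p,\rho>0$ and
\begin{equation}\label{slip}
v=g_\pm'u\quad\text{on }\Gamma_\pm .
\end{equation}
We call it \emph{irrotational} if $B$ and $S$ are constant, which implies $u_y=v_x$.

\smallskip
\noindent\textbf{Problem A.} Given $g_\pm$ and a smooth incoming state $U_0(y)$ with $u_0>c_0$, find a flow with $U(0,y)=U_0(y)$. Nothing is prescribed at the exit.
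\smallskip

The entrance is noncharacteristic, so $U_0$ determines the Taylor series of $U$ at $x=0$. The data are \emph{compatible} if this series satisfies \eqref{slip} to all orders at the two corners. This is necessary for a smooth solution. To compare functions on different nozzles, we regard them as functions of $x$ and $(y-g_-)/(g_+-g_-)$.

We consider flows with the following properties:
\begin{itemize}
\item[(H1)] $u>c$ on $x=0$ and on $x=L$;
\item[(H2)] $M>1$ on $\Gamma_+$;
\item[(H3)] $(-v,u)\cdot\nabla M>0$ at every point of $\overline\Omega$ where $M=1$.
\end{itemize}
There may be any number of subsonic pockets on $\Gamma_-$, and the sonic line may be tangent to the wall.

Linearize \eqref{euler} and \eqref{slip} at such a flow, keeping the walls fixed. Let $\cK_+$ be the space of smooth solutions that vanish at the entrance, and $\cK_-$ the space of those that vanish at the exit. We shall see that both spaces are finite-dimensional. The flow is \emph{nondegenerate} if $\cK_+=\cK_-=\{0\}$.

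\begin{theorem}[Main Theorem]\label{main}
Let $\underline U$ be a nondegenerate flow satisfying {\rm(H1)--(H3)}, with data $(\underline g_\pm,\underline U_0)$. There exist $\epsilon_0,C_0>0$ such that, for all smooth compatible data with
\[
\epsilon:=\|g_+-\underline g_+\|_{C^{12}}+\|g_--\underline g_-\|_{C^{12}}+\|U_0-\underline U_0\|_{C^{12}}\le\epsilon_0,
\]
Problem A has a solution $U\in C^\infty(\overline\Omega)$ with the following properties:

{\rm(i)} $\|U-\underline U\|_{C^3}\le C_0\epsilon$, and $U$ is the only solution in a fixed $C^3$ neighbourhood of $\underline U$;

{\rm(ii)} $U$ satisfies {\rm(H1)--(H3)} and is nondegenerate.
\end{theorem}

The next theorem gives conditions under which nondegeneracy is automatic. Let $\theta=\arctan(v/u)$. Let $\nu(M)=\int\sqrt{M^2-1}\,dq/q$ be the Prandtl--Meyer function, with $\nu(1)=0$.

\begin{theorem}\label{crit}
A flow satisfying {\rm(H1)--(H3)} is nondegenerate in each of the following cases.

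{\rm(i)} $M\ge1$ in $\overline\Omega$.

{\rm(ii)} The flow is irrotational and $1<\gamma<3$. The sonic set is an arc that meets $\partial\Omega$ only at its endpoints $P_1,P_2\in\Gamma_-$, with $P_1$ upstream of $P_2$. The Mach line going downstream from $P_1$ and the Mach line going upstream from $P_2$ meet before leaving $\Omega$, and
\begin{equation}\label{angle}
\theta(P_2)-\theta(P_1)<2\nu\Big(\frac2{\sqrt{3-\gamma}}\Big).
\end{equation}
\end{theorem}

For $\gamma=7/5$, the right side of \eqref{angle} is about $28.6^\circ$. Case (i) shows that a supersonic flow which just becomes sonic on the wall, subject to (H1)--(H3), can be continued beyond this critical state without a shock. Finally, stable flows with pockets do exist.

\begin{theorem}\label{exist}
Let $\gamma>1$.

{\rm(i)} There is a nondegenerate irrotational flow satisfying {\rm(H1)--(H3)} that is constant near the entrance and subsonic on a nonempty open set. Hence the same uniform stream produces a smooth irrotational flow with a subsonic pocket in every smooth nozzle that agrees with this one near the entrance and is sufficiently close to it in $C^{12}$.

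{\rm(ii)} Let $g_-$ and $M_w>0$ be any real analytic functions on $[0,L]$ with $M_w^2>1+(g_-')^2$ at $x=0$ and $x=L$. Then there are an upper wall $g_+$ and a nondegenerate flow satisfying {\rm(H1)--(H3)} with $M=M_w$ on $\Gamma_-$.
\end{theorem}

\begin{remark}
In an irrotational flow, (H3) says that the streamlines bend away from the lower wall at sonic points, as they do on a concave wall. On a convex profile the sign is the opposite one, so there is no conflict with \cite{Mor}. We do not claim that every flow satisfying (H1)--(H3) is nondegenerate, and we do not study stability in time.
\end{remark}

\section{Reformulation of Problem A}

\subsection{The problem in Lagrangian coordinates}
We use the Lagrangian transformation, as in \cite{SX,HKWX}, and take the pressure and the flow slope as unknowns, as is done in \cite{HKWX} for the supersonic stream. Let
\[
m=\int_{g_-(0)}^{g_+(0)}\rho_0u_0\,dy,\qquad \eta=\frac1m\int_{g_-(x)}^y\rho u\,dy',\qquad W=(p,\omega),\quad\omega=\frac vu .
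\]
Then $(x,\eta)$ ranges over $Q=[0,L]\times[0,1]$, and $B,S$ are functions of $\eta$ given by $U_0$. Bernoulli's law defines $q=q(\eta,p)$, with $q_p=-1/(\rho q)$. The equations for mass and vertical momentum become
\[
\omega_\eta-\Big(\frac m{\rho u}\Big)_x=0,\qquad p_\eta+mv_x=0 .
\]
The function $\Phi(\eta,W)=mq(\eta,p)\sqrt{1+\omega^2}$ satisfies $\Phi_p=-m/(\rho u)$ and $\Phi_\omega=mv$. With $J(p,\omega)=(\omega,p)$ we arrive at the following problem.

\smallskip
\noindent\textbf{Problem B.} Find $W\in C^\infty(Q)$ such that
\begin{equation}\label{B}
JW_\eta+\partial_x\big(\nabla_W\Phi(\eta,W)\big)=0,\qquad W|_{x=0}=W_0,\qquad\omega|_{\eta=0}=g_-',\quad\omega|_{\eta=1}=g_+' .
\end{equation}

Conversely, a solution of Problem B defines a flow through $y=g_-(x)+\int_0^\eta m(\rho u)^{-1}d\eta'$, because $y_x=\omega$. The horizontal momentum equation follows from the vertical one and the transport of $B$ and $S$, since $u>0$.

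The Hessian of $\Phi$ in $W$ is
\begin{equation}\label{A}
A=\begin{pmatrix}a&b\\b&d\end{pmatrix},\qquad a=\frac{m(M^2-1)}{\rho^2q^2u},\quad b=-\frac{mv}{\rho q^2},\quad d=\frac{mu^3}{q^2}.
\end{equation}
Its determinant is $m^2(u^2-c^2)/(\rho qc)^2$. In the original coordinates, the vector field
\[
N=\partial_\eta+b\,\partial_x
\]
equals $m(\rho q^2)^{-1}(-v,u)\cdot\nabla$. Call a symmetric matrix $A\in C^3(Q)$ \emph{admissible} if
\begin{equation}\label{adm}
d>0,\qquad A>0\ \text{on }x=0,L,\qquad a>0\ \text{on }\eta=1,\qquad Na>0\ \text{where }a=0 .
\end{equation}
This is an open condition. For the matrix \eqref{A} it is equivalent to (H1)--(H3).

\subsection{The linearized problem}\label{lin}
Let $U'\in\cK_+$. There is a function $\psi'$ with $\nabla\psi'=(-(\rho v)',(\rho u)')$ that vanishes on the walls and at the entrance. The vertical displacement of the streamlines is $Y=-\psi'/(\rho u)$, and the variation of $U$ at fixed $(x,\eta)$ is $U'+Y\partial_yU$. The corresponding variations of $B$ and $S$ do not depend on $x$, so they vanish. The variation of $(p,\omega)$, which in the linear theory we denote again by $W=(p,\omega)$, solves
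\begin{equation}\label{ker}
JW_\eta+(AW)_x=0,\qquad\omega=0\ \text{on }\eta=0,1 .
\end{equation}
Conversely, $W$ determines $Y=\int_0^x\omega\,dx'$ and hence $U'$. We thus identify $\cK_+$ with the smooth solutions of \eqref{ker} that vanish at $x=0$, and likewise $\cK_-$ with those that vanish at $x=L$.

The \emph{reflection} $(x,\omega,b)\mapsto(L-x,-\omega,-b)$ preserves the equations and \eqref{adm}, and it exchanges $\cK_+$ and $\cK_-$.

\subsection{Orthogonal coordinates}
Extend an admissible $A$ to $\Sigma=\mathbb R\times[0,1]$ as a $C^3$ matrix that is positive definite outside $Q$ and equal to the identity for large $|x|$. To do so, use a bounded extension operator in $x$ and interpolate with the identity close to $Q$. Define $t\in C^3(\Sigma)$ by $Nt=0$ and $t(x,0)=x$. Then $C^{-1}\le t_x\le C$. In the coordinates $(t,\eta)$, the operator $\cL_0=J\partial_\eta+A\partial_x$ takes the form
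\begin{equation}\label{orth}
\cL_0=J\partial_\eta+D\partial_t,\qquad D=\operatorname{diag}(t_xa,\,t_xd).
\end{equation}
The matrix $D$ is $C^2$ and equals the identity for large $|t|$. Whenever we work in these coordinates, we write $a,d$ for its entries. By \eqref{adm}, there is $\Lambda\ge1$ such that
\begin{equation}\label{class}
\|(a,d)\|_{C^1(\Sigma)}\le\Lambda,\qquad d\ge\Lambda^{-1},\qquad a>\Lambda^{-1}\ \text{on }\eta=1,\qquad a_\eta\ge\Lambda^{-1}\ \text{where }|a|\le\Lambda^{-1}.
\end{equation}
All these bounds are uniform for $A$ in a small $C^3$ neighbourhood of a given admissible matrix.

\section{The Basic Estimate for the Linearized Problem}

We write $\|\cdot\|$ for the $L^2$ norm, and set
\[
\|W\|_\lambda=\|e^{-\lambda t}W\|_{L^2(Q)},\qquad IW=\int_0^xW\,dx',
\]
\[
\cD=\{W\in H^1(Q):\ W=0\text{ on }x=0,\ \omega=0\text{ on }\eta=0,1\}.
\]

\begin{proposition}\label{basic}
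Let $A$ be admissible and $\varepsilon>0$. There are $\lambda,C>0$ such that
\begin{equation}\label{est}
\|W\|_\lambda\le\varepsilon\|\cL_0W\|_\lambda+C\|IW\|\qquad\text{for all }W\in\cD .
\end{equation}
The constants are uniform in a small $C^3$ neighbourhood of $A$.
\end{proposition}

\subsection{Estimates at a fixed frequency}

\begin{lemma}\label{dyadic}
Assume \eqref{class}. Let $V=(p,\omega)\in H^1(\Sigma)$ be real, with $\omega=0$ on $\eta=0,1$. Suppose that its Fourier transform in $t$ is supported in $k/2\le|\xi|\le2k$, where $k\ge1$. Put $h=JV_\eta+DV_t$, that is,
\begin{equation}\label{sys}
\omega_\eta+ap_t=h_1,\qquad p_\eta+d\,\omega_t=h_2 .
\end{equation}

{\rm(i)} If $\varepsilon>0$, $\lambda\ge\lambda_0(\varepsilon,\Lambda)$ and $k\ge k_0(\lambda,\varepsilon,\Lambda)$, then $\|V\|\le\varepsilon\|h+\lambda DV\|$.

{\rm(ii)} If $V=0$ on $\eta=1$, then $\|V\|\le C(\Lambda)\|h\|$. This also holds if the Fourier transform is supported in $|\xi|\le2$.
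\end{lemma}

\begin{proof}
Integrals are over $\Sigma$ unless indicated, and $k$ is large until the end of Step 5. Constants $C$ depend only on $\Lambda$, and $C_\mu$ may also depend on a parameter $0<\mu\le(2\Lambda)^{-1}$. We write $\cR$ for any quantity with
\[
|\cR|\le C'k^{-1/3}\big(\|V\|^2+\|h\|^2\big),
\]
where $C'$ may depend on all the parameters except $k$.

\emph{Step 1. Equipartition of energy.}
Let $\Pi$ be a smooth even frequency cutoff to $|\xi|\sim k$ with $\Pi V=V$. For a Lipschitz function $f(t)$, the kernel of $\Pi$ gives the operator bounds
\begin{equation}\label{comm}
\|[\Pi,f]\|\le Ck^{-1}\|f_t\|_\infty,\qquad\|[\partial_t\Pi,f]\|\le C\|f_t\|_\infty\qquad\text{on }L^2(\mathbb R).
\end{equation}
Let $\chi=\partial_t^{-1}\Pi p$, so that $\chi_t=p$ and $\|\chi\|\le2k^{-1}\|p\|$. The second equation in \eqref{sys} gives
\[
\chi_\eta+d\,\omega=\partial_t^{-1}\Pi(h_2+d_t\omega)-[\Pi,d]\omega ,
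\]
whose norm is at most $Ck^{-1}(\|V\|+\|h\|)$. Multiply the first equation by $\zeta\chi$, with $\zeta$ bounded and Lipschitz, and integrate by parts. We obtain
\begin{equation}\label{equi}
\Big|\int\zeta(d\,\omega^2-ap^2)-\int\zeta_\eta\chi\omega\Big|\le\frac Ck\big(\|\zeta\|_\infty+\|\zeta_t\|_\infty\big)\big(\|V\|^2+\|h\|^2\big).
\end{equation}
Take in turn $\zeta=1$, then $\zeta=\max(-1,\min(1,k^{1/3}a))$, and then a cutoff $\zeta(a)$ equal to $1$ for $a\le\mu$ and to $0$ for $a\ge2\mu$. This yields
\begin{equation}\label{three}
\int ap^2=\int d\,\omega^2+\cR,\qquad\int|a|p^2\le C\|\omega\|^2+\cR,\qquad\int_{a\le\mu}\omega^2\le C\mu\|p\|^2+\cR .
\end{equation}

\emph{Step 2. A multiplier that vanishes on the wall.}
Let $E=\frac12(ap^2+d\,\omega^2)$. Multiplying \eqref{sys} by $w\cdot(d\,\omega,ap)$, with $w$ bounded and Lipschitz, gives
\begin{equation}\label{mult}
\begin{split}
\int\Big[w_\eta E+\frac w2(a_\eta p^2+d_\eta\omega^2)+(wad)_t\,p\omega\Big]&+\int_{\eta=0}wE-\int_{\eta=1}wE\\
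&=-\int w\,(d\,\omega h_1+aph_2).
\end{split}
\end{equation}
Let $z=z(a)\in[0,1]$ be a smooth cutoff equal to $1$ for $|a|\le\mu$ and to $0$ for $|a|\ge2\mu$. For a constant $K\ge1$, take
\[
w=z^2\beta,\qquad\beta(\eta)=1-e^{-\eta/(K\ell)},\qquad\ell=k^{-2/3}.
\]
Both boundary terms vanish. The terms in which $z$ is differentiated are bounded by $C_\mu\int(|a|p^2+\omega^2)$. The term $w(ad)_tp\omega$ is handled by Young's inequality, since $a_\eta\ge\Lambda^{-1}$ on the support of $z$. By \eqref{three},
\[
\int z^2\beta'E+\frac1{4\Lambda}\int z^2\beta p^2\le X+\cR,\qquad X:=C_\mu\|\omega\|^2+C\int_{|a|\le2\mu}\big(|\omega h_1|+|aph_2|\big).
\]
Now apply \eqref{equi} with $\zeta=z^2\beta'$. Since $0<\beta'\le(K\ell)^{-1}\le k^{2/3}$ and $\beta''=-\beta'/(K\ell)$,
\begin{align*}
\int z^2\beta'E&=\int z^2\beta'd\,\omega^2+\frac1{2K\ell}\int z^2\beta'\chi\omega+\cR\\
&\ge\frac12\int z^2\beta'd\,\omega^2-\frac C{(K\ell)^3}\|\chi\|^2+\cR .
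\end{align*}
As $\ell^3k^2=1$, we conclude that
\begin{equation}\label{layer}
\int z^2(\beta p^2+\beta'\omega^2)\le CX+CK^{-3}\|p\|^2+\cR .
\end{equation}

\emph{Step 3. Recovery of $p$ in the layer.}
By the fundamental theorem of calculus in $\eta$,
\[
\int_{\eta<\ell}z^2p^2\le2\int_{\ell<\eta<2\ell}z^2p^2+2\ell^2\int_{\eta<2\ell}|(zp)_\eta|^2 .
\]
Here $(zp)_\eta=z_\eta p+zh_2-dz\,\omega_t$. For each $\eta$, \eqref{comm} gives $\|z\omega_t\|_{L^2_t}\le Ck\|z\omega\|_{L^2_t}+C_\mu\|\omega\|_{L^2_t}$. Moreover, $\beta\ge(2K)^{-1}$ for $\eta\ge\ell$, and $\ell^2k^2=\ell^{-1}\le e^2K\beta'$ for $\eta\le2\ell$. Hence
\[
\int z^2p^2\le CK\int z^2(\beta p^2+\beta'\omega^2)+\cR .
\]
We also have $\int(1-z^2)p^2\le\mu^{-1}\int|a|p^2$. After enlarging $C_\mu$, \eqref{three} and \eqref{layer} give
\[
\|V\|^2\le CKX+CK^{-2}\|p\|^2+\cR .
\]
Fix $K$ large, depending only on $\Lambda$. Then
\begin{equation}\label{sonic}
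\|V\|^2\le C_\mu\|\omega\|^2+C\int_{|a|\le2\mu}\big(|\omega h_1|+|aph_2|\big)+\cR .
\end{equation}

\emph{Step 4. Proof of {\rm(i)}.}
Put $g=h+\lambda DV$. By \eqref{three}, the integral in \eqref{sonic} is at most
\[
\|g\|\big(\|\omega\|+\|ap\|\big)+C\lambda\sqrt\mu\,\|\omega\|\,\big\||a|^{1/2}p\big\|
\le\sqrt\mu\,\|g\|^2+(C_\mu+C\lambda\sqrt\mu)\|\omega\|^2+\cR .
\]
Taking the scalar product of $g$ with $V$ gives $\lambda\int(ap^2+d\,\omega^2)\le C(\|V\|^2+\|g\|^2)$. By the first relation in \eqref{three},
\[
\lambda\|\omega\|^2\le C(\|V\|^2+\|g\|^2)+\cR .
\]
Therefore
\[
\|V\|^2\le\big(C\sqrt\mu+C_\mu\lambda^{-1}+C'k^{-1/3}\big)\big(\|V\|^2+\|g\|^2\big).
\]
Choosing first $\mu$, then $\lambda$, and then $k$ proves (i).

\emph{Step 5. Proof of {\rm(ii)}.}
Use \eqref{mult} with $w=e^{K'\eta}\phi(a)$, where $\phi$ is smooth and nondecreasing, $\phi=0$ for $a\le\mu/2$, and $\phi=1$ for $a\ge\mu$. On the support of $w$ we have $E\ge C_\mu^{-1}|V|^2$. The term on $\eta=0$ is nonnegative, and the term on $\eta=1$ is zero. The terms containing $\phi'$ add up to
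\[
e^{K'\eta}\phi'(a)\big(a_\eta E+a_t\,ad\,p\omega\big).
\]
This is nonnegative for small $\mu$, because $|ad\,p\omega|\le\sqrt{ad}\,E$. Taking $K'$ large, we obtain $\int_{a\ge\mu}|V|^2\le C_\mu\|h\|^2$. With the last relation in \eqref{three},
\[
\|\omega\|^2\le C\mu\|V\|^2+C_\mu\|h\|^2+\cR .
\]
On the other hand, \eqref{sonic} with the fixed parameter $(2\Lambda)^{-1}$ gives $\|V\|^2\le C\|\omega\|^2+C\|h\|^2+\cR$. Choosing $\mu$ small proves (ii) for $k\ge k_0(\Lambda)$.

For the remaining frequencies, $\|V_\eta\|_{L^2_t}\le Ck_0\|V\|_{L^2_t}+\|h\|_{L^2_t}$. We then apply Gronwall's inequality, starting from $\eta=1$.
\end{proof}

\subsection{Summation over the frequencies}
Let $\Delta_j$, $j\ge0$, be Fourier multipliers in $t$ with real even symbols $\phi_j$ such that $\sum\phi_j^2=1$ and $|\phi_j'|\le C2^{-j}$. We take $\phi_0$ supported in $|\xi|\le2$, and $\phi_j$ supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Then
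\[
(1+|\xi'|)\Big(\sum_j|\phi_j(\xi)-\phi_j(\xi')|^2\Big)^{1/2}\le C|\xi-\xi'| .
\]
Minkowski's and Young's inequalities on the Fourier side give, for each $\eta$,
\begin{equation}\label{LP}
\Big(\sum_j\|[\Delta_j,D]F\|_{L^2_t}^2\Big)^{1/2}\le C\|\widehat{D_t}\|_{L^1}\|F\|_{H^{-1}_t},\qquad\|\widehat{D_t}\|_{L^1}\le C\|D_t\|_{H^1_t}\le C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{basic}]
Choose $\vartheta\in C_c^\infty(0,L)$, with $0\le\vartheta\le1$, such that $A\ge C^{-1}$ wherever $\vartheta(x)\ne1$. We have $(\cL_0+\lambda D)(e^{-\lambda t}W)=e^{-\lambda t}\cL_0W$. Multiply by $e^{-\lambda t}W$ and integrate over $Q$. The only boundary term is on $x=L$, and it is nonnegative. Hence
\begin{equation}\label{energy}
\lambda\int_Qe^{-2\lambda t}\,W\cdot DW\le C\big(\|W\|_\lambda^2+\|\cL_0W\|_\lambda^2\big).
\end{equation}
For large $\lambda$ it follows that
\begin{equation}\label{ends}
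\|W\|_\lambda\le C\|\vartheta W\|_\lambda+C\lambda^{-1/2}\|\cL_0W\|_\lambda .
\end{equation}

Let $V=\vartheta e^{-\lambda t}W$, extended by zero to $\Sigma$, and let $g=(\cL_0+\lambda D)V$. Then $\|g\|\le C(\|\cL_0W\|_\lambda+\|W\|_\lambda)$, with $C$ independent of $\lambda$, and
\[
(\cL_0+\lambda D)\Delta_jV=\Delta_jg-[\Delta_j,D](V_t+\lambda V).
\]
Apply Lemma \ref{dyadic}(i) to the pieces with $2^j\ge k_0$ and use \eqref{LP}. We find
\[
\|V\|\le C\varepsilon\big(\|\cL_0W\|_\lambda+\|W\|_\lambda\big)+C_{\varepsilon,\lambda}\|V\|_{L^2_\eta H^{-1}_t}.
\]
Since $W=t_x\partial_t(IW)$, the last norm is at most $C_\lambda\|IW\|$. Combining this with \eqref{ends} and renaming $\varepsilon$ gives \eqref{est}.
\end{proof}

\section{Existence and Regularity for the Linearized Problem}

Let $\cL=\cL_0+G$, where $A$ is admissible and $G\in C^1(Q)$ is a matrix. We call $W\in L^2(Q)$ a \emph{weak solution} of $\cL W=f\in L^2(Q)$ if
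\begin{equation}\label{weak}
J\partial_\eta(IW)+AW+I\big((G-A_x)W\big)=If,\qquad I\omega=0\ \text{on }\eta=0,1 .
\end{equation}
The equation implies
\begin{equation}\label{H1}
\|IW\|_{H^1}\le C(\|W\|+\|f\|),
\end{equation}
so the traces make sense. For $W\in\cD$, \eqref{weak} is equivalent to $\cL W=f$. Let $\cH^n$ be the space of $W\in H^n(Q)$ with $\partial_x^jW=0$ on $x=0$ for all $j<n$.

\begin{proposition}\label{solve}
Let $\underline A$ be the matrix \eqref{A} of a nondegenerate flow satisfying {\rm(H1)--(H3)}. If $\|A-\underline A\|_{C^3}+\|G-\underline A_x\|_{C^1}$ is small enough, then for every $f\in L^2(Q)$ the equation $\cL W=f$ has a unique weak solution, and $\|W\|\le C\|f\|$. If moreover $A$ and $G$ lie in a bounded subset of $H^5$ and $f\in\cH^5$, then $W\in\cH^5$ and $\|W\|_{H^5}\le C\|f\|_{H^5}$.
\end{proposition}

We first prove two lemmas, which do not use nondegeneracy.

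\begin{lemma}\label{gain}
Let $W$ be a weak solution of $\cL W=f$.

{\rm(i)} There are $W_\tau\in\cD$ with $W_\tau\to W$ and $\cL W_\tau\to f$ in $L^2$ as $\tau\to0$. In particular, \eqref{est} holds for weak solutions.

{\rm(ii)} If $f=If_x$ with $f_x\in L^2$, then $W\in\cD$ and $\|W_x\|\le C(\|f_x\|+\|W\|)$. Furthermore, $W_x$ is a weak solution of $(\cL+A_x)W_x=f_x-G_xW$.
\end{lemma}

\begin{proof}
For $\tau>0$ let
\[
RW=\frac1\tau\int_0^xe^{-(x-x')/\tau}W(x',\eta)\,dx',\qquad T=\partial_xR=\frac{1-R}\tau .
\]
Then $TI=R$, and $R\to1$ strongly as $\tau\to0$. Since $t$ increases with $x$, the operator $R$ has norm at most one for every $\|\cdot\|_\lambda$ with $\lambda\ge0$. Writing $W=RW+\tau\partial_xRW$, one checks that
\begin{equation}\label{leib}
T(FW)=F\,TW+R(F_xRW)\qquad\text{for }F\in C^1(Q).
\end{equation}
By \eqref{H1}, $RW=T(IW)\in\cD$. Applying $T$ to \eqref{weak} gives
\begin{equation}\label{reg}
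\cL_0RW=R\big[f-GW+A_x(W-RW)\big].
\end{equation}
This proves (i) with $W_\tau=RW$.

Under the hypothesis of (ii), \eqref{leib} and \eqref{reg} show that $TW=(W-RW)/\tau$ is a weak solution of
\[
\cL_0TW=Rf_x-R(G_xRW)-G\,TW-R(A_xTW).
\]
Apply \eqref{est} with $\varepsilon(\|G\|_\infty+\|A_x\|_\infty)\le\frac12$. As $ITW=RW$, we obtain $\|TW\|\le C(\|f_x\|+\|W\|)$ uniformly in $\tau$. Thus $W=IW_x$ with $W_x\in L^2$. The equation then gives $W_\eta\in L^2$, so $W\in\cD$. The weak form of the equation for $W_x$ is exactly $\cL W=f$.
\end{proof}

\begin{lemma}\label{high}
Let $n\ge5$, $A,G\in H^n(Q)$ and $f\in\cH^n$. Then a weak solution of $\cL W=f$ belongs to $\cH^n$, and $\|W\|_{H^n}\le C(\|f\|_{H^n}+\|W\|)$. For $j\le n$, the function $\partial_x^jW$ is a weak solution of
\begin{equation}\label{diff}
(\cL+jA_x)\partial_x^jW=f_j:=\partial_x^jf-\sum_{i=2}^j\binom ji\partial_x^iA\,\partial_x^{j+1-i}W-\sum_{i=1}^j\binom ji\partial_x^iG\,\partial_x^{j-i}W .
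\end{equation}
\end{lemma}

\begin{proof}
Suppose that $W\in\cH^j$ and that \eqref{diff} holds for some $j<n$. Apart from $\partial_x^{j+1}f$, each term of $\partial_xf_j$ is the product of a derivative of $A$ or $G$ of order $i\le n$ and a derivative of $W$ of order at most $\min(j,j+2-i)$. If $i\le n-2$, the first factor is bounded by Sobolev's embedding. Otherwise $i\ge4$, and the second factor is bounded. So $\partial_xf_j\in L^2$. Also $f_j=0$ at $x=0$, because $f_j$ involves only derivatives of $W$ of order less than $j$.

Lemma \ref{gain}(ii) now gives $\partial_x^jW\in\cD$, and \eqref{diff} for $j+1$. The other derivatives of order $j+1$ are obtained from
\begin{equation}\label{normal}
W_\eta=J(f-AW_x-GW)
\end{equation}
by induction on the number of $\eta$-derivatives. Each step comes with the corresponding bound.
\end{proof}

By \eqref{est}, every weak solution satisfies
\begin{equation}\label{fred}
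\|W\|\le C\big(\|\cL W\|+\|IW\|\big).
\end{equation}
Together with \eqref{H1} and Rellich's theorem, this shows that $\cK_+$ is finite-dimensional under (H1)--(H3). By reflection, so is $\cK_-$.

\begin{proof}[Proof of Proposition \ref{solve}]
We claim that $\|W\|\le C\|\cL W\|$ on $\cD$, uniformly for $(A,G)$ near $(\underline A,\underline A_x)$. If not, there are coefficients $(A_i,G_i)\to(\underline A,\underline A_x)$ and $W_i\in\cD$ with $\|W_i\|=1$ and $\cL_iW_i\to0$. Along a subsequence, $W_i\rightharpoonup W$ in $L^2$. By \eqref{H1}, $IW_i\to IW$ weakly in $H^1$ and strongly in $L^2$. So $W$ is a weak solution of \eqref{ker} for $\underline A$. It is smooth by Lemma \ref{high}, and hence $W\in\cK_+=\{0\}$. This contradicts \eqref{fred}. By Lemma \ref{gain}(i), the estimate extends to weak solutions, which proves uniqueness.

Next let $\cD^*$ be defined like $\cD$, with $x=L$ in place of $x=0$. The formal adjoint satisfies
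\[
-\cL^*=J\partial_\eta+A\partial_x+A_x-G^\top .
\]
After reflection, this is an operator of the type already considered. The same argument therefore gives $\|Z\|\le C\|\cL^*Z\|$ on $\cD^*$, provided that every smooth $Z\in\cD^*$ with $JZ_\eta+\underline AZ_x=0$ is zero. For such a $Z$, the derivative $Z_x$ solves \eqref{ker}. It vanishes at $x=L$, because there $Z_\eta=0$ and $\underline A$ is invertible. So $Z_x\in\cK_-=\{0\}$, and $Z=0$.

By the Hahn--Banach theorem there is $W\in L^2$ with $(W,\cL^*Z)=(f,Z)$ for all $Z\in\cD^*$. Take $Z=\int_x^L\Psi\,dx'$, with $\Psi$ smooth and $\Psi_2=0$ on the walls. This gives \eqref{weak}, including the boundary condition. The last assertion follows from Lemma \ref{high}.
\end{proof}

\begin{remark}\label{open}
Apply Proposition \ref{solve} with $G=A_x$, both to the given flow and to its reflection. It follows that every flow whose matrix $A$ is close to $\underline A$ in $C^3$ is nondegenerate.
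\end{remark}

\section{Existence and Uniqueness for the Nonlinear Problem}

\begin{proof}[Proof of Theorem \ref{main}]
We solve Problem B. Its data $m,B,S,W_0,g_\pm$ differ from those of the background solution $\underline W$ by $O(\epsilon)$ in $C^{12}$. We write $A(W)$ for the Hessian of $\Phi(\eta,\cdot)$ at $W$.

\emph{Step 1. An approximate solution.}
Let $\sum x^jW_j(\eta)/j!$ be the formal Taylor series of the solution, and define $\underline W_j$ likewise. Since $W_j$ depends on $j$ derivatives of the data, $\|W_j-\underline W_j\|_{C^6}\le C\epsilon$ for $j\le6$. Consider
\[
\underline W+\sum_{j\ge0}\frac{x^j}{j!}\,\vartheta_j(x)\,(W_j-\underline W_j).
\]
Here $\vartheta_j=1$ for $j\le6$. For $j\ge7$, $\vartheta_j$ is a rescaled cutoff equal to one near $x=0$. As in Borel's lemma, we choose the supports so small that the sum is smooth and the terms with $j\ge7$ contribute at most $\epsilon$ in $C^6$.

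By compatibility, the errors in the two wall conditions vanish to infinite order at $x=0$. We remove them by adding to the second component a function that is affine in $\eta$. The result $W^a$ satisfies all the boundary conditions in \eqref{B}, and
\[
\|W^a-\underline W\|_{C^6}+\|F\|_{H^5}\le C\epsilon,\qquad F:=JW^a_\eta+A(W^a)W^a_x\in\bigcap_n\cH^n .
\]

\emph{Step 2. The iteration.}
For $W=W^a+V$, the equation becomes $\cL[V]V=-F$, where
\[
\cL[V]=J\partial_\eta+A(W^a+V)\partial_x+G(V),\qquad G(V)=\int_0^1\nabla_W^3\Phi(\eta,W^a+sV)[W^a_x]\,ds .
\]
Since $\underline A_x=\nabla_W^3\underline\Phi(\eta,\underline W)[\underline W_x]$, for small $V\in\cH^5$ we have
\[
\|A(W^a+V)-\underline A\|_{H^5}+\|G(V)-\underline A_x\|_{H^5}\le C\big(\epsilon+\|V\|_{H^5}\big).
\]
Recall that $H^5(Q)\subset C^3(Q)$. By Proposition \ref{solve}, the equation $\cL[V]\widetilde V=-F$ has a unique solution $\widetilde V\in\cH^5$, and $\|\widetilde V\|_{H^5}\le C_1\epsilon$. So for small $\epsilon$ the map $V\mapsto\widetilde V$ preserves the ball of radius $C_1\epsilon$ in $\cH^5$. For two points of this ball,
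\[
\|\widetilde V_1-\widetilde V_2\|\le C\|(\cL[V_1]-\cL[V_2])\widetilde V_2\|\le C\epsilon\|V_1-V_2\| .
\]
The ball is closed in $L^2$, so the map has a fixed point $V$. Then $W=W^a+V$ solves \eqref{B}, and $\|W-\underline W\|_{C^3}\le C\epsilon$.

\emph{Step 3. Smoothness.}
Suppose $V\in\cH^n$ for some $n\ge5$. The coefficients of $\cL[V]$ are then in $H^n$, so $\partial_x^nV$ is a weak solution of \eqref{diff} with $j=n$. In $f_n$, the derivative $\partial_x^nV$ occurs only through $\partial_x^nA\,V_x$ and $\partial_x^nG\,V$. It occurs linearly, with $C^1$ coefficients, and we move these terms to the left side.

The remaining right side vanishes at $x=0$. Its $x$-derivative is a sum of products of derivatives of $V$, with bounded coefficients. Each factor has order at most $n$, and the total order is at most $n+2$. As $n\ge5$, at most one factor has order greater than $n-2$, so each product is in $L^2$. Lemma \ref{gain}(ii) and \eqref{normal} give $V\in\cH^{n+1}$. No further smallness was used, and hence $V\in C^\infty(Q)$.

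\emph{Step 4. Conclusion.}
The difference of two solutions $W^1,W^2$ near $\underline W$ in $C^3$ belongs to $\cD$. It solves \eqref{ker} with the matrix $\int_0^1A(W^1+s(W^2-W^1))\,ds$, and so it vanishes by Proposition \ref{solve}. Returning to the variables $(x,y)$ proves (i). Part (ii) follows from the openness of \eqref{adm} and from Remark \ref{open}.
\end{proof}

\section{Criteria for Nondegeneracy}

We now prove Theorem \ref{crit}. Its hypotheses are invariant under reflection, so it suffices to show that $\cK_+=\{0\}$.

\subsection{Solutions that vanish in the subsonic region}
Case (i) is contained in the following lemma.

\begin{lemma}\label{vanish}
Assume {\rm(H1)--(H3)}. If $W\in\cK_+$ vanishes on $\{M<1\}$, then $W=0$.
\end{lemma}

\begin{proof}
Let $V=e^{-\lambda t}W$ and use the coordinates $(t,\eta)$. Then \eqref{sys} holds with $h=-\lambda DV-A_xV$, and $E=\frac12(|a|p^2+d\,\omega^2)\ge0$ everywhere. By \eqref{energy}, $\lambda\int E\le C\|V\|^2$.

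Apply \eqref{mult} with $w=z(a)^2$, where $z$ is the cutoff from the proof of Lemma \ref{dyadic}. For small $\mu$, this weight vanishes near the entrance, the exit and the upper wall. The term on $\eta=0$ is now nonnegative. Since $|ap\omega|\le C\sqrt\mu\,E$ on the support of $z$,
\[
\int z^2p^2\le(C_\mu+C\lambda\sqrt\mu)\int E+C\|V\|\Big(\int E\Big)^{1/2}.
\]
Also $(1-z^2)p^2+\omega^2\le C_\mu E$. Hence
\[
\|V\|^2\le(C_\mu+C\lambda\sqrt\mu)\int E\le\big(C_\mu\lambda^{-1}+C\sqrt\mu\big)\|V\|^2 .
\]
Choosing $\mu$ small and then $\lambda$ large gives $V=0$.
\end{proof}

\subsection{Irrotational pockets}

\begin{proof}[Proof of Theorem \ref{crit}{\rm(ii)}]
Let $\mathcal P$ be the subsonic pocket, and let $P_3$ be the point where the two Mach lines meet. Let $\mathcal T$ be the triangle bounded by $P_1P_3$, $P_2P_3$ and the sonic arc. Write $\theta_i=\theta(P_i)$ for $i=1,2$.

\emph{Step 1. Characteristic coordinates.}
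Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along $(u,v)/q$ and $(-v,u)/q$. The flow satisfies
\[
\partial_\parallel\theta=\partial_\perp\log q,\qquad\partial_\perp\theta=(M^2-1)\,\partial_\parallel\log q .
\]
By (H3), the sonic arc is a graph $\eta=\eta_*(t)$, on which $\partial_\perp\theta=0$ and $\partial_\parallel\theta>0$. So $\theta$ has a positive derivative along the arc. This is the monotonicity law of Nikolskii and Taganov \cite{NT}.

The Mach lines are the curves $dt/d\eta=\pm\sqrt{ad}$, tangent to $X_\pm=\partial_\perp\pm\sqrt{M^2-1}\,\partial_\parallel$. In the coordinates $(t,\sqrt{\eta-\eta_*(t)})$, each family is a smooth foliation transversal to the sonic arc. Both Mach lines through a point of $\mathcal T$, followed in the direction of decreasing $\eta$, stay in $\mathcal T$ until they reach the arc. Lines of different families meet at most once, and they do meet if the foot of the $+$ line lies upstream of the foot of the $-$ line.

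The Riemann invariants $r=\theta-\nu$ and $s=\theta+\nu$ satisfy $X_+r=X_-s=0$. They are therefore the values of $\theta$ at the two feet. It follows that $(r,s)$ maps $\mathcal T$ bijectively onto $\{\theta_1\le r\le s\le\theta_2\}$. Off the sonic arc this map is a diffeomorphism, with $X_+s>0>X_-r$. The sides $P_1P_3$ and $P_2P_3$ become $r=\theta_1$ and $s=\theta_2$.

By \eqref{angle}, $M^2<4/(3-\gamma)$ in $\mathcal T$. Regard $\kappa=\rho\sqrt{M^2-1}$ as a function of $\nu=(s-r)/2$. Bernoulli's law gives
\[
\frac{\kappa'}\kappa=\frac{M^2}{2(M^2-1)^{3/2}}\,\big(4-(3-\gamma)M^2\big).
\]
Both factors are positive and decreasing in $M$. Thus $\kappa'>0$, and $\sigma=\kappa/\kappa'$ is positive and increasing.

\emph{Step 2. The perturbation potential.}
Let $U'\in\cK_+$, and let $W$ be the corresponding solution of \eqref{ker}. The variations of $B$ and $S$ vanish, and hence so does that of the vorticity. So $(u',v')=\nabla\varphi$ with $\varphi\in C^\infty(\overline\Omega)$, and
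\[
\operatorname{div}(\mathfrak a\nabla\varphi)=0,\qquad\mathfrak a=\rho\big(\mathrm{Id}-c^{-2}(u,v)\otimes(u,v)\big).
\]
The conormal derivative of $\varphi$ vanishes on the walls.

Consider a curve $t=t_*(\eta)$ that follows a $+$ Mach line from a wall point slightly upstream of $P_1$ up to the level of $P_3$, and on which $t$ is constant afterwards. The flow is uniformly supersonic in $Q\cap\{t\le t_*(\eta)\}$. The energy flux through the curve is nonnegative, since $|t_*'|\le\sqrt{ad}$. So \eqref{energy} holds on this region and gives $W=0$ there. Letting the starting point tend to $P_1$, we find that $W$, $Y$ and $U'$ vanish upstream of $P_1P_3$. We may thus take $\varphi=0$ on $r=\theta_1$.

\emph{Step 3. Frankl's inequality.}
In $\mathcal T$ we have $\mathfrak a\nabla\varphi\cdot\nabla\varphi=\rho\,X_+\varphi\,X_-\varphi$. Hence
\[
\mathfrak a\nabla\varphi\cdot\nabla\varphi\,dx\,dy=-2\kappa\varphi_r\varphi_s\,dr\,ds,\qquad(\kappa\varphi_r)_s+(\kappa\varphi_s)_r=0 .
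\]
Apply the divergence theorem to $\varphi\,\mathfrak a\nabla\varphi$ on $\mathcal P\cup\mathcal T$. Only the side $s=\theta_2$ contributes. Since $\varphi(P_3)=0$ and $\kappa(P_2)=0$,
\begin{equation}\label{green}
\int_{\mathcal P}\mathfrak a\nabla\varphi\cdot\nabla\varphi-2\iint_{\mathcal T}\kappa\varphi_r\varphi_s\,dr\,ds=-\int_{s=\theta_2}\kappa\varphi\varphi_r\,dr=-\frac14\int_{s=\theta_2}\kappa'\varphi^2\,dr\le0 .
\end{equation}
Multiplying the equation by $\varphi_s$ gives $-2\kappa\varphi_r\varphi_s=4\sigma(\kappa\varphi_s^2)_r$. As $\varphi_s=0$ on $r=\theta_1$, for $\theta_1<r_0<s$ we obtain
\[
-2\int_{\theta_1}^{r_0}\kappa\varphi_r\varphi_s\,dr=4\sigma\kappa\varphi_s^2\big|_{r=r_0}+2\int_{\theta_1}^{r_0}\sigma'\kappa\varphi_s^2\,dr\ge0 .
\]
The double integral in \eqref{green} converges absolutely, because $\varphi$ is smooth in $(x,y)$. So the second term on the left of \eqref{green}, taken with its sign, is nonnegative.

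Since $\mathfrak a>0$ in $\mathcal P$, we conclude that $\nabla\varphi=0$, and hence $U'=0$, in $\mathcal P$. The function $\psi'$ of Section \ref{lin} is then constant in $\mathcal P$ and zero on the wall. So $Y=0$ and $W=0$ in $\mathcal P$. Lemma \ref{vanish} completes the proof.
\end{proof}

\section{Construction of Stable Flows with Subsonic Pockets}

We prescribe the flow on the lower wall and solve in the direction of $\eta$. Take $S=0$ and $B(0)=1$. Since
\begin{equation}\label{mach}
M^2=\frac{2B}{\gamma p^{(\gamma-1)/\gamma}}-\frac2{\gamma-1},
\end{equation}
a positive function $M_w(x)$ determines the wall pressure $p_w(x)$. We solve
\begin{equation}\label{side}
W_\eta=-JA(\eta,W)W_x,\qquad W(x,0)=(p_w,g_-'),
\end{equation}
and take the streamline $\eta=1$ as the upper wall. The matrix $A$ is proportional to $m$, so for small $m$ this is a local Cauchy problem.

\subsection{Uniform incoming flow}

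\begin{proof}[Proof of Theorem \ref{exist}{\rm(i)}]
Let $B\equiv1$ and $x_0\in(0,L)$. Choose smooth functions $g_-$ and $M_0$ such that
\begin{itemize}
\item $g_-'=0$ and $M_0=2$ near $x=0$ and near $x=L$;
\item $g_-''=1$ and $M_0=1+(x-x_0)^2$ near $x_0$;
\item $M_0>1$ for $x\ne x_0$.
\end{itemize}
Put $M_w=M_0-\alpha$, with $|\alpha|$ small.

Near $x_0$ we solve \eqref{side} by the Cauchy--Kovalevskaya theorem, with $\alpha$ as an extra variable. Away from $x_0$ the system is strictly hyperbolic in the direction of $\eta$, with speeds $b\pm\sqrt{ad}$. It therefore has a unique smooth local solution, which depends smoothly on $\alpha$. By finite propagation speed, the two solutions agree on their overlap and are constant near $x=0$ and $x=L$. For a fixed small $m$, we obtain irrotational flows $U^\alpha$ that depend smoothly on $\alpha$.

On the wall near $x_0$, the derivative $\partial_\perp\log q$ equals the curvature of the wall, which is positive. So $\partial_\perp M>0$ in a fixed neighbourhood of the wall point $x_0$. Outside this neighbourhood, $M>1$ if $m$ and $\alpha$ are small. Thus (H1)--(H3) hold.

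For $\alpha=0$, integrating $\partial_\perp M>0$ from the wall gives $M\ge1$. So $U^0$ is nondegenerate by Theorem \ref{crit}(i). By Remark \ref{open}, so is $U^\alpha$ for small $\alpha>0$, and $U^\alpha$ is subsonic near the wall point $x_0$.

Changes of the walls away from the entrance preserve compatibility and the constancy of $B$ and $S$. The last assertion therefore follows from Theorem \ref{main}.
\end{proof}

\subsection{Pockets of arbitrary depth}
We use the following case of the abstract Cauchy--Kovalevskaya theorem \cite{Nis}. Let $W_*$ be analytic on $[0,L]$. Let $F(\eta,W)$ be a matrix that is continuous in $\eta\in[0,1]$, and holomorphic and bounded for $W$ in a complex neighbourhood of the range of $W_*$. Then for $m\le m_0$ the problem
\[
W_\eta=mF(\eta,W)W_x,\qquad W(\cdot,0)=W_*,
\]
has a solution on $0\le\eta\le1$ that is holomorphic in $x$ on a complex neighbourhood $\mathcal O$ of $[0,L]$, and $|W-W_*|\le Cm$ there. The quantities $m_0$, $\mathcal O$ and $C$ depend on $F$ only through its domain and its bound.

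\begin{proof}[Proof of Theorem \ref{exist}{\rm(ii)}]
\emph{Step 1. The flow.}
Let $B(\eta)=\mathfrak b(\eta/\delta)$. Here $\mathfrak b$ is smooth, $\mathfrak b(0)=1$, $\mathfrak b'>0$ on $[0,1)$, and $\mathfrak b$ is constant on $[1,\infty)$. We choose $\mathfrak b(1)$ so large that \eqref{mach} gives $M\ge3$ for $B=\mathfrak b(1)$ and all $p=p_w(x)$.

Fix a small $m$. Then \eqref{side} has a solution for every $\delta\in(0,1/4)$, and it is smooth by the equation. All $x$-derivatives of $W$ and $W_\eta$ are bounded uniformly in $\delta$. From now on, all constants are independent of $\delta$.

Since $B\ge1$ and $m$ is small, (H1) holds uniformly in $\delta$. There is $s_0<1$ such that $M\ge2$ for $\eta\ge s_0\delta$. For $\eta\le s_0\delta$, \eqref{mach} gives $NM\ge(C\delta)^{-1}-C$. So (H2) and (H3) hold for small $\delta$.

The matrix $D$ in \eqref{orth} has the following properties.
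\begin{itemize}
\item $D$, $D_t$ and $D_{tt}$ are uniformly bounded.
\item For $\eta\ge\delta$, we have $D\ge C^{-1}$ and $|D_\eta|\le C$.
\item In the variables $(t',\eta')=(t,\eta)/(2\delta)$, it satisfies \eqref{class} on $0\le\eta'\le1$, with $\Lambda$ independent of $\delta$. Also $\|\widehat{D_{t'}}\|_{L^1}\le C\delta$.
\end{itemize}

\emph{Step 2. Nondegeneracy.}
Let $W\in\cK_+$, $V=e^{-\lambda t}W$ and $F=\vartheta V$, with $\vartheta$ as in the proof of Proposition \ref{basic}. We have $D\ge C^{-1}$ unless $\eta<\delta$ and $\vartheta=1$. So for a fixed large $\lambda$, \eqref{energy} gives
\begin{equation}\label{in}
\|V\|^2\le C\int_{\eta<\delta}|F|^2 .
\end{equation}
Moreover $|\cL_0F|\le C|V|$. The pointwise identity behind \eqref{mult} then shows that
\[
\Big|\frac d{d\eta}\int F\cdot DF\,dt\Big|\le C\int|V|^2\,dt\qquad\text{for }\eta\ge\delta .
\]
Comparing $\int F\cdot DF\,dt$ with its mean over $[\delta,1]$, we obtain
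\begin{equation}\label{out}
\sup_{\eta\ge\delta}\int|F|^2\,dt\le C\|V\|^2 .
\end{equation}

Let $\phi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply Lemma \ref{dyadic}(ii), in the variables $(t',\eta')$, to all the dyadic pieces of $\phi(\eta/\delta)F$. By \eqref{LP}, the commutators carry a factor $\delta$. Summing and returning to $(t,\eta)$, we get
\[
\int_{\eta<\delta}|F|^2\le C\delta^2\|V\|^2+C\int_{\delta<\eta<2\delta}|F|^2\le C\delta\|V\|^2,
\]
where the last step uses \eqref{out}. For small $\delta$, this and \eqref{in} force $V=0$.

The reflected flow has the same properties, so $\cK_-=\{0\}$ as well. This completes the proof.
\end{proof}

\end{document}
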